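\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cs}{2^{\omega}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Exact and inexact extraction of effective Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective Hausdorff dimension of an infinite binary sequence $X$ is the lower limit of $C(X\uh n)/n$, where $C$ is Kolmogorov complexity. If $X$ computes sequences of dimension arbitrarily close to $1$, must it compute one of dimension exactly $1$? Conidis gave a negative answer for effective packing dimension, but his theorem gives no lower bound on Hausdorff dimension. Adapting the combinatorial method of Bienvenu, Csima, and Harrison-Trainor, we settle the Hausdorff case: for every real $\gamma\in(0,1]$, some sequence computes sequences of dimension arbitrarily close to $\gamma$, but none of dimension at least $\gamma$ and none of packing dimension $1$. In contrast, whenever $C(X\uh n)/n$ converges to a positive limit, dimension exactly $1$ can be extracted from $X$, even by a truth-table reduction.
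\end{abstract}

\section{Introduction}

The Kolmogorov complexity $C(\sigma)$ of a binary string $\sigma$ is the number of bits needed to describe $\sigma$ to a universal machine. For an infinite sequence $X$, the ratio $C(X\uh n)/n$ is thus the density of information in the first $n$ bits. Its lower and upper limits,
\[
\dim(X)=\liminf_{n\to\infty}\frac{C(X\uh n)}{n}
\qquad\text{and}\qquad
\Dim(X)=\limsup_{n\to\infty}\frac{C(X\uh n)}{n},
\]
are the effective Hausdorff dimension and the effective packing dimension of $X$ (see \cite[Chapter 13]{DH}). When they agree, $X$ is called \emph{regular}.

The extraction problem of Reimann and Terwijn asks how far a Turing reduction can raise these densities. Miller showed that sometimes Hausdorff dimension cannot be raised at all.

\begin{theorem}[Miller \cite{Miller}]\label{thm:miller}
For each rational $\gamma\in[0,1]$ there is an $X$ with $\dim(X)=\gamma$ such that $\dim(Y)\le\gamma$ for all $Y\le_T X$.
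\end{theorem}

A positive packing dimension, however, can always be raised above $1-\varepsilon$, as Fortnow et al.\ \cite{FHPVW} proved. Hausdorff dimension can be raised when the two dimensions are positive and the packing dimension is less than $1$.

\begin{theorem}[Bienvenu, Doty, and Stephan \cite{BDS}]\label{thm:bds}
If $\Dim(X)>0$ and $\varepsilon>0$, then $X$ computes a sequence $Y$ with $\dim(Y)\ge\dim(X)/\Dim(X)-\varepsilon$.
\end{theorem}

In particular, a regular sequence of positive dimension computes sequences of Hausdorff dimension arbitrarily close to $1$ (see also Doty \cite{Doty}). In all these results the reduction depends on $\varepsilon$, and one would like to combine the reductions into a single one that loses nothing. For packing dimension this is impossible.

\begin{theorem}[Conidis \cite{Conidis}]\label{thm:conidis}
There is an $X$ with $\Dim(X)>0$ such that $\Dim(Y)<1$ for all $Y\le_T X$.
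\end{theorem}

Downey and Stephenson \cite{DS} found such sequences below every array noncomputable c.e.\ degree. These constructions need the complexity of $X$ to be high only at selected lengths, and they give no lower bound on $\dim(X)$. From the other side, a sequence of Hausdorff dimension $1$ need not compute a Martin-L\"of random sequence \cite{GM}, or even a Kurtz random one \cite{KM}. Between these results lies a question which, to our knowledge, has remained open: if $X$ computes sequences of Hausdorff dimension arbitrarily close to $1$, must it compute one of dimension $1$? The same question can be asked at every level.

\begin{definition}
The \emph{dimension of the Turing degree of $X$} is
\[
D(X)=\sup\{\dim(Y): Y\le_T X\}.
\]
It is \emph{attained} if $\dim(Y)=D(X)$ for some $Y\le_T X$.
\end{definition}

Our main result is that attainment can fail at every positive level.

\begin{theorem}\label{thm:main}
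For every real $\gamma\in(0,1]$ there is an $X$ such that
\begin{itemize}
\item $D(X)=\gamma$, and
\item every $Y\le_T X$ has $\dim(Y)<\gamma$ and $\Dim(Y)<1$.
\end{itemize}
\end{theorem}

The case $\gamma=1$ answers the question. It also strengthens Theorem~\ref{thm:conidis}: computing sequences of Hausdorff dimension arbitrarily close to $1$ does not suffice to reach even packing dimension $1$. Part of the proof gives Theorem~\ref{thm:miller} for all real $\gamma$ (Corollary~\ref{cor:miller}), so every $\gamma\in(0,1]$ occurs both as an attained and as an unattained dimension.

Theorem~\ref{thm:bds} suggests looking for the example with $\gamma=1$ among the regular sequences. Our second result shows that there is none.

\begin{theorem}\label{thm:regular}
For each rational $\alpha\in(0,1)$ there are a truth-table functional $\Psi$ with linear use and a constant $K$ such that, whenever $\dim(X)\ge\alpha$,
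\[
\dim(\Psi(X))\ge 1-K\big(\Dim(X)-\dim(X)\big).
\]
\end{theorem}

\begin{corollary}
A sequence computes a sequence of effective Hausdorff dimension $1$ if and only if it computes a regular sequence of positive dimension.
\end{corollary}

Both proofs start from the method that Bienvenu, Csima, and Harrison-Trainor \cite{BCH} developed for finite strings. They regard the outputs of an extractor as vertices and its inputs as hyperedges. Extraction then fails when a small set of vertices contains many hyperedges. Sampling vertices produces such sets, and random hypergraphs show that one cannot do much better than sampling. For Theorem~\ref{thm:main} we make the sampling argument work above all prefixes of the input simultaneously, which lets us repeat it at every scale. For Theorem~\ref{thm:regular} we use the input to walk through a sequence of random graphs. The idea of condensing a source by such a walk is due to Doron, Moshkovitz, Oh, and Zuckerman \cite{DMOZ}.

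\section{Kolmogorov Complexity and Hausdorff Content}

We use the following standard properties of plain complexity (see \cite{DH}). Logarithms are to base $2$.

\begin{fact}\label{fact:C}
\begin{enumerate}
\item[(1)] For each string $u$, fewer than $2^{k+1}$ strings $\sigma$ have $C(\sigma\mid u)\le k$.
\item[(2)] If the finite sets $E(p,u)$ are c.e.\ uniformly in an integer $p\ge2$ and a string $u$, then $C(\sigma\mid u)\le\log|E(p,u)|+O(\log p)$ for all $\sigma\in E(p,u)$.
\item[(3)] If $|\sigma|,|\tau|\le n$, then $C(\sigma,\tau\mid u)=C(\sigma\mid u)+C(\tau\mid\sigma,u)+O(\log n)$.
\end{enumerate}
\end{fact}

A Turing functional maps each $Z\in\Cs$ to a finite or infinite binary sequence. The cylinder $[\sigma]$ consists of the sequences extending $\sigma$. All measures are probability measures on $\Cs$, and $\nu(\sigma)$ stands for $\nu([\sigma])$. The support $\supp(\nu)$ is the set of sequences all of whose prefixes have positive mass. We call $\nu$ \emph{computable} if $\sigma\mapsto\nu(\sigma)$ is a computable function into $\mathbb Q$. We call it \emph{elementary} if it gives rational masses to the strings of some length and is uniform above each of them. An elementary measure is a finite object, and so is a locally constant map on $\Cs$.

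\begin{definition}
A \emph{gauge} is a computable $\varphi:\N\to\N$ with $\varphi(0)=0$ and $\varphi(n+1)-\varphi(n)\in\{0,1\}$ for all $n$. It \emph{steps at $n$} if this difference is $1$. The \emph{weight} of a set $V$ of strings and the \emph{content} of a set $B\subseteq\Cs$ are
\[
w_\varphi(V)=\sum_{\tau\in V}2^{-\varphi(|\tau|)},\qquad
H_\varphi(B)=\inf\Big\{w_\varphi(V): B\subseteq\bigcup_{\tau\in V}[\tau]\Big\}.
\]
\end{definition}

Both $\varphi(n)$ and $n-\varphi(n)$ are nondecreasing. Content is subadditive and lies between the uniform measure and $1$. To work above a string $\sigma$, put
\[
B/\sigma=\{Z:\sigma Z\in B\},\qquad
(\varphi/\sigma)(n)=\varphi(|\sigma|+n)-\varphi(|\sigma|),
\]
and write $H_\varphi(B\mid\sigma)$ for $H_{\varphi/\sigma}(B/\sigma)$.

\begin{lemma}\label{lem:local}
Suppose that $H_\varphi(B)<1$.
\begin{enumerate}
\item[(1)] If $\nu(\tau)\le2^{-\varphi(|\tau|)}$ for all $\tau$, then there are strings $\sigma$ of every length with $\nu(\sigma)>0$ and $H_\varphi(B\mid\sigma)<1$.
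\item[(2)] If $n-\varphi(n)\to\infty$, then $H_\varphi(B\mid\sigma)<1/2$ for some $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ cover $B$ with weight $w<1$, and fix a length $\ell$. For $|\sigma|=\ell$, let $r(\sigma)=1$ if $\sigma$ has a proper prefix in $V$, and otherwise let
\[
r(\sigma)=2^{\varphi(\ell)}\,w_\varphi(\{\tau\in V:\tau\succeq\sigma\}).
\]
Then $H_\varphi(B\mid\sigma)\le r(\sigma)$. Under the hypothesis of (1) we have $\sum_\sigma\nu(\sigma)r(\sigma)\le w<1$, which proves (1). For (2), at least $(1-w)2^\ell$ strings $\sigma$ have no proper prefix in $V$, and their values $r(\sigma)$ add up to at most $2^{\varphi(\ell)}$. So one of them has $r(\sigma)\le2^{\varphi(\ell)-\ell}/(1-w)$, and this bound tends to $0$.
\end{proof}

We also need a finite form of Frostman's lemma, whose usual proof we include.

\begin{lemma}\label{lem:frostman}
If $B$ is effectively open and $H_\varphi(B)=1$, there is an elementary measure $\nu$ with $\supp(\nu)\subseteq B$ and $\nu(\tau)\le2^{1-\varphi(|\tau|)}$ for all $\tau$. It can be found effectively from indices for $B$ and $\varphi$.
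\end{lemma}

\begin{proof}
For $|\tau|=\ell$, let $f_\ell(\tau)$ be $2^{-\varphi(\ell)}$ if $[\tau]\subseteq B$, and $0$ otherwise. For $|\tau|<\ell$, let
\[
f_\ell(\tau)=\min\big\{2^{-\varphi(|\tau|)},\ f_\ell(\tau0)+f_\ell(\tau1)\big\}.
\]
Call $\tau$ \emph{$\ell$-full} if $f_\ell(\tau)=2^{-\varphi(|\tau|)}$. The minimal $\ell$-full strings have total weight $f_\ell(\emptyset)$. As $\varphi$ grows by at most $1$ at a time, every $\tau$ with $|\tau|\le\ell$ and $[\tau]\subseteq B$ is $\ell$-full. It follows that $f_\ell(\tau)$ is nondecreasing in $\ell$.

Let $V$ consist of the minimal strings among those that are $\ell$-full for some $\ell$. Then $V$ covers $B$, and each finite subset of $V$ consists of minimal $\ell$-full strings once $\ell$ is large. Hence $1\le w_\varphi(V)\le\lim_\ell f_\ell(\emptyset)$.

Fix $\ell$ with $f_\ell(\emptyset)\ge1/2$. Starting at the root, split the mass of each $\tau$ in the ratio $f_\ell(\tau0):f_\ell(\tau1)$, and continue uniformly after length $\ell$. By induction $\nu(\tau)\le2f_\ell(\tau)$ for $|\tau|\le\ell$, so $\nu$ is as required. The required properties of an elementary measure are c.e.\ by compactness, so one can be found by search.
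\end{proof}

\section{Degrees of Unattained Dimension}

This section proves Theorem~\ref{thm:main}. In Section~\ref{sec:translate} we show how to confine the outputs of a reduction to small sets while taking little information from its input. In Section~\ref{sec:haus} we define a forcing notion and use it to fix the value of $D(X)$. In Section~\ref{sec:pack} we keep all packing dimensions below $1$, which will prevent that value from being attained.

\subsection{Translating the problem: small sets of outputs}\label{sec:translate}

For a single function, each hyperedge in the picture of \cite{BCH} has just one vertex, so a distribution on inputs is a weighting of the vertices. A random set of vertices of density $\theta$ carries on average a fraction $\theta$ of the weight (compare \cite[Lemmas 3.4 and 4.1]{BCH}). Restricting the input accordingly makes the output compressible by $\log(1/\theta)$ bits. The loss, however, could fall on the first few bits of the input, and then we could not repeat the argument infinitely often. We therefore need one set of vertices that serves many weightings, one for each prefix.

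\begin{lemma}\label{lem:sample}
Let $\pi_1,\dots,\pi_R$ be probability distributions on a finite set $V$, and let $0<\theta\le1$. There is a set $U\subseteq V$ with $|U|\le\theta|V|+R+1$ such that $\pi_i(U)\ge\theta$ for all $i$.
\end{lemma}

\begin{proof}
We use the standard method of rounding an extreme point. Consider the polytope of all $x\in[0,1]^V$ such that
\[
\sum_v x_v=\theta|V|\qquad\text{and}\qquad\sum_v\pi_i(v)x_v=\theta\quad(1\le i\le R).
\]
It contains the constant vector $\theta$, so it has an extreme point $x$. At most $R+1$ coordinates of $x$ lie strictly between $0$ and $1$. Otherwise the $R+1$ homogeneous equations would have a nonzero solution supported on these coordinates, and $x$ could be moved along it in both directions. Take $U=\{v:x_v>0\}$.
\end{proof}

\begin{lemma}\label{lem:thin}
Given an elementary measure $\pi$, a locally constant map $g:\Cs\to\{0,1\}^n$, and $a,c\in\N$, one can compute a set $U\subseteq\{0,1\}^n$ with $|U|\le2^{n-c}+2^a+1$ and an elementary measure $\nu$ such that
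\begin{itemize}
\item $\nu(\tau)=\pi(\tau)$ when $|\tau|\le a$,
\item $\nu(\tau)\le2^c\pi(\tau)$ for all $\tau$, and
\item $g(Z)\in U$ for all $Z\in\supp(\nu)$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $\sigma$ of length $a$ with $\pi(\sigma)>0$, consider the distribution of $g$ under $\pi$ conditioned on $[\sigma]$. Apply Lemma~\ref{lem:sample} to these distributions with $\theta=2^{-c}$, finding $U$ by exhaustive search. Let
\[
\nu=\sum_\sigma\pi(\sigma)\,\pi\big(\,\cdot\mid[\sigma]\cap g^{-1}(U)\big).
\]
The three properties follow from $\pi([\sigma]\cap g^{-1}(U))\ge2^{-c}\pi(\sigma)$.
\end{proof}

When we apply this lemma at all large powers of two, the losses form a geometric series.

\begin{proposition}\label{prop:scales}
Let $g_n:\Cs\to\{0,1\}^n$ be a computable sequence of locally constant maps. Let $\eta\le1/8$ be a power of $1/2$, and let $\eta2^{j_0}\ge1$. There are a computable measure $\nu$ and a function $\lambda:\N\to\N$ such that
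\begin{enumerate}
\item[(1)] $\nu(\tau)\le2^{-\lambda(|\tau|)}$ for all $\tau$;
\item[(2)] $(1-4\eta)L\le\lambda(L)\le L$ for all $L$, and $\lambda(L)=L$ for $L\le2^{j_0-1}$;
\item[(3)] if $Z\in\supp(\nu)$ and $Y\uh n=g_n(Z)$ for all $n$, then $\Dim(Y)\le1-\eta/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with the uniform measure. For $j=j_0,j_0+1,\dots$, apply Lemma~\ref{lem:thin} to the current measure with $n=2^j$, $g=g_n$, $a=n/2$ and $c=\eta n$. Call the results $U_j$ and $\nu_j$. The masses of strings of length $L$ change only in rounds with $2^j<2L$. So the $\nu_j$ converge to a computable measure $\nu$, and (1) and (2) hold for
\[
\lambda(L)=L-\sum_{j\ge j_0,\ 2^j<2L}\eta2^j .
\]
A string of mass zero never regains mass, so $\supp(\nu)\subseteq\supp(\nu_j)$ for all $j$. For $Y$ as in (3) we thus have $Y\uh2^j\in U_j$, where $U_j$ is computable from $j$ and has at most $3\cdot2^{(1-\eta)2^j}$ elements. If $2^j\le L<2^{j+1}$, Fact~\ref{fact:C} gives
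\[
C(Y\uh L)\le L-\eta2^j+O(\log L)\le(1-\eta/2)L+O(\log L).\qedhere
\]
\end{proof}

\subsection{Controlling the Hausdorff dimension}\label{sec:haus}

Fix a real $\gamma\in(0,1]$. Call a gauge $\varphi$ \emph{admissible} if
\[
0<\liminf_n\frac{\varphi(n)}{n}<\gamma\qquad\text{and}\qquad\limsup_n\frac{\varphi(n)}{n}<1 .
\]
As in \cite{Miller}, we force by avoiding an effectively open set of small content. Our conditions also carry a functional, which produces $X$ from a code $Z$. The dimension of the degree will be approached by these codes.

\begin{definition}
A \emph{condition} is a triple $p=(F,B,\varphi)$ in which
\begin{itemize}
\item $\varphi$ is an admissible gauge,
\item $B$ is an effectively open set with $H_\varphi(B)<1$, and
\item $F$ is a Turing functional such that $F(Z)$ is infinite and $F(Z)\equiv_T Z$ for all $Z\notin B$.
\end{itemize}
Let $[p]=\{F(Z):Z\notin B\}$. A condition $q$ \emph{extends} $p$ if $[q]\subseteq[p]$. The extension is \emph{plain} if the functional of $q$ is $F_\sigma:Z\mapsto F(\sigma Z)$ for some string $\sigma$.
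\end{definition}

Each $[p]$ is nonempty and compact. As an initial condition we take the identity functional, the empty set, and the gauge $\lfloor sn\rfloor$ for some rational $s\in(0,\gamma)$.

\begin{lemma}\label{lem:lower}
Let $s\in(0,\gamma)$ be rational. Every condition $(F,B,\varphi)$ has a plain extension $(F,B',\varphi')$ such that $\dim(Z)\ge s$ for all $Z\notin B'$.
\end{lemma}

\begin{proof}
Choose a rational $t\in(s,\gamma)$. The gauge $\varphi'(n)=\max\{\varphi(n),\lfloor tn\rfloor\}$ is admissible, and $H_{\varphi'}(B)\le H_\varphi(B)<1$. Form $B'$ by adding to $B$ all $[\tau]$ with $|\tau|\ge N$ and $C(\tau)\le s|\tau|$. The added weight is at most $\sum_{n\ge N}2^{sn+1-\lfloor tn\rfloor}$, so $H_{\varphi'}(B')<1$ for large $N$.
\end{proof}

Whenever a condition $(F,B,\varphi)$ and a functional $\Phi$ are under discussion, we write
\[
E_n=B\cup\{Z:\Phi(F(Z))\text{ has at least $n$ bits}\}.
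\]
These sets are uniformly effectively open. Given a clopen set $S\subseteq E_n$, compactness lets us compute a locally constant $g:\Cs\to\{0,1\}^n$ such that
\begin{equation}\label{eq:table}
g(Z)=\Phi(F(Z))\uh n\qquad\text{for all }Z\in S\setminus B.
\end{equation}
Indeed, search for a partition of $S$ into cylinders, each of which is seen either to lie in $B$ or to produce $n$ output bits. Use these bits where they have been found, and $0^n$ elsewhere.

\begin{lemma}\label{lem:dip}
Let $\Phi$ be a functional and $N\in\N$. Every condition has a plain extension $q$ such that, for each $X\in[q]$, either $\Phi(X)$ is finite or $C(\Phi(X)\uh n)\le\gamma n$ for some $n\ge N$.
\end{lemma}

\begin{proof}
Let the condition be $(F,B,\varphi)$. If $H_\varphi(E_n\mid\sigma)<1$ for some $n$ and $\sigma$, then $(F_\sigma,E_n/\sigma,\varphi/\sigma)$ makes $\Phi(X)$ finite. So assume that all these contents equal $1$.

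Given $n$, put $a=\varphi(n)$ and $c=n-a$, and find $\ell\ge n$ with $\ell-\varphi(\ell)\ge c+1$. Let $\pi$ be uniform up to length $\ell$. Above each $\sigma$ of length $\ell$, let it follow the measure that Lemma~\ref{lem:frostman} provides for $E_n/\sigma$ and $\varphi/\sigma$. Take $g$ as in \eqref{eq:table} for $S=\supp(\pi)$. Lemma~\ref{lem:thin} yields a set $U_n$ of size at most $2^{a+1}+1$ and a measure $\nu$. For $|\tau|=L$ we have
\[
\nu(\tau)\le
\begin{cases}
2^{-L}&\text{if }L\le a,\\
2^{-a}&\text{if }a\le L\le n,\\
2^{c-L}&\text{if }n\le L\le\ell,\\
2^{c-\ell+1+\varphi(\ell)-\varphi(L)}&\text{if }L\ge\ell.
\end{cases}
\]
Each bound is at most $2^{-\varphi(L)}$. The second uses $\varphi(L)\le\varphi(n)$, the third uses $L-\varphi(L)\ge n-\varphi(n)$, and the fourth uses the choice of $\ell$.

The set $U_n$ was computed from $n$, so its members have complexity at most $\varphi(n)+O(\log n)$. By admissibility we can fix $n\ge N$ for which this is at most $\gamma n$. Since $\nu$ is elementary, Lemma~\ref{lem:local}(1) gives a string $\sigma$ with $[\sigma]\subseteq\supp(\nu)$ and $H_\varphi(B\mid\sigma)<1$. Let $q=(F_\sigma,B/\sigma,\varphi/\sigma)$. Then $\Phi(X)\uh n\in U_n$ for all $X\in[q]$.
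\end{proof}

These two lemmas already give Miller's theorem with no restriction on $\gamma$.

\begin{corollary}\label{cor:miller}
There is an $X$ with $\dim(X)=D(X)=\gamma$.
\end{corollary}

\begin{proof}
Starting from the initial condition, apply Lemma~\ref{lem:lower} for every $s$ and Lemma~\ref{lem:dip} for every $\Phi$ and $N$, in a single sequence of plain extensions. By compactness some $X$ belongs to all the resulting classes, and $D(X)\le\gamma$. Each code for $X$ is a tail of $X$, so $\dim(X)\ge s$ for all rational $s<\gamma$.
\end{proof}

\subsection{Controlling the packing dimension}\label{sec:pack}

An upper bound on packing dimension concerns all large lengths, so it has to be secured by a single condition. We get such conditions by passing to the support of a computable measure and recoding it by arithmetic coding.

\begin{lemma}\label{lem:recode}
Let $(F,B,\varphi)$ be a condition with $H_\varphi(B)<1/2$. Let $\nu$ be a computable measure with $\nu(\tau)\le2^{-\lambda(|\tau|)}$ for all $\tau$, where $\lambda:\N\to\N$ tends to infinity. Suppose that some admissible gauge $\varphi'$ satisfies $\varphi'(\lambda(n))\ge\varphi(n)$ for all $n$. Then there is a condition $q$ with $[q]\subseteq F(\supp(\nu)\setminus B)$.
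\end{lemma}

\begin{proof}
Assign to each $\tau$ an open interval $I_\tau$ of length $\nu(\tau)$, starting from $(0,1)$ and cutting $I_\tau$ into a left part $I_{\tau0}$ and a right part $I_{\tau1}$. All endpoints are rational. Let $G(Z)$ be the union of the strings $\tau$ with $0.Z\in I_\tau$. This defines a Turing functional. If $0.Z$ is irrational, then $G(Z)$ is infinite and belongs to $\supp(\nu)$. Moreover $G(Z)\equiv_T Z$, because the intervals shrink to a point.

Fix a cover $V$ of $B$ with $w=w_\varphi(V)<1/2$. The sequences $Z$ with $0.Z$ rational can be listed computably, and $\varphi'$ is unbounded. So they lie in an effectively open set $Q$ with $H_{\varphi'}(Q)<1-2w$. Let
\[
B'=Q\cup\{Z: 0.Z\in I_\tau\text{ for some $\tau$ with }[\tau]\subseteq B\}.
\]
This set is effectively open, and $G(Z)\in\supp(\nu)\setminus B$ for all $Z\notin B'$.

If $Z\in B'\setminus Q$, then $G(Z)\in B$, so $0.Z\in I_\tau$ for some $\tau\in V$. For a given $\tau$, these $Z$ are covered by two cylinders of length $\lambda(|\tau|)$, each of $\varphi'$-weight at most $2^{-\varphi(|\tau|)}$. Hence $H_{\varphi'}(B')\le H_{\varphi'}(Q)+2w<1$. Take $q=(F\circ G,B',\varphi')$.
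\end{proof}

To make room for recoding we enlarge the gauge slightly. For $k\ge2$, let
\[
\varphi_k(n)=\varphi(n)+\Big\lfloor\frac{n-\varphi(n)}{k}\Big\rfloor .
\]
This is a gauge which steps wherever $\varphi$ does. If $\varphi$ is admissible, then $\varphi_k(n)-\varphi(n)=\Omega(n)$, and $\varphi_k$ is admissible for all large $k$.

We first decide totality. The division into two cases is familiar from bushy tree forcing (see \cite{KM}). In the second case we insert long uniform stretches, which keep the lower density of the new gauge below $\gamma$.

\begin{lemma}\label{lem:total}
Let $\Phi$ be a functional. Every condition has an extension $q$ such that $\Phi(X)$ is either finite for all $X\in[q]$ or infinite for all $X\in[q]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(2) we may assume that the condition $(F,B,\varphi)$ has $H_\varphi(B)<1/2$. Fix $k$ such that $\psi=\varphi_k$ is admissible.

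\medskip
\noindent\textit{Case 1: $H_\psi(E_n\mid\sigma)<1$ for some $n$ and $\sigma$.} The condition $(F_\sigma,E_n/\sigma,\psi/\sigma)$ makes $\Phi(X)$ finite.

\medskip
\noindent\textit{Case 2: $H_\psi(E_n\mid\sigma)=1$ for all $n$ and $\sigma$.} Fix a rational $\gamma'$ with $\liminf_n\varphi(n)/n<\gamma'<\gamma$. We compute lengths $0=n_0<m_0<n_1<m_1<\cdots$, a measure $\nu$ and a gauge $\lambda$, maintaining
\begin{equation}\label{eq:mass}
\nu(\tau)\le2^{-\lambda(|\tau|)}.
\end{equation}

Suppose that $\nu$ and $\lambda$ are defined up to length $n_j$. Find $m_j>(j+1)n_j$ such that $\varphi(m_j)<\gamma'm_j$ and such that $[n_j,m_j)$ contains a point where $\psi$ does not step. Extend $\nu$ uniformly to length $m_j$. Let $\lambda$ step everywhere in $[n_j,m_j)$ except at the first such point. This preserves \eqref{eq:mass} and gives $\nu(\sigma)\le2^{-\lambda(m_j)-1}$ for $|\sigma|=m_j$.

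Above each $\sigma$ of length $m_j$, let $\nu$ follow the measure that Lemma~\ref{lem:frostman} provides for $E_j/\sigma$ and $\psi/\sigma$. Do this up to a common length $n_{j+1}>m_j$ beyond which all these measures are uniform. On $[m_j,n_{j+1})$, let $\lambda$ step exactly where $\psi$ does. The factor $2$ saved at length $m_j$ pays for the factor $2$ in Lemma~\ref{lem:frostman}, so \eqref{eq:mass} still holds. This step ensures that $\supp(\nu)\subseteq E_j$.

Now $\lambda$ steps wherever $\psi$ does, and hence wherever $\varphi$ does. So the equation $\varphi'(\lambda(n))=\varphi(n)$ defines a gauge $\varphi'$. Since
\[
\frac{\varphi(n)}{n}\le\frac{\varphi(n)}{\lambda(n)}\le\frac{\varphi(n)}{\psi(n)}
\]
for large $n$, the ratio $\varphi'(L)/L$ has positive lower limit, and upper limit less than $1$. Also $\lambda(m_j)\ge m_j-n_j-1=(1-o(1))m_j$, so its lower limit is at most $\gamma'$. Thus $\varphi'$ is admissible.

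Let $q$ be given by Lemma~\ref{lem:recode}. Each $X\in[q]$ equals $F(Z)$ for some $Z\in\bigcap_jE_j\setminus B$, so $\Phi(X)$ is infinite.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $\Phi$ be a functional. Every condition has an extension $q$ such that, for each $X\in[q]$, either $\Phi(X)$ is finite or $\Dim(\Phi(X))<1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:total} and~\ref{lem:local}(2), it suffices to treat a condition $p=(F,B,\varphi)$ with $H_\varphi(B)<1/2$ such that $\Phi(X)$ is infinite for all $X\in[p]$. Then $E_n=\Cs$ for all $n$. So \eqref{eq:table} gives a computable sequence of locally constant maps with $g_n(Z)=\Phi(F(Z))\uh n$ for all $Z\notin B$.

Fix $k$ such that $\varphi'=\varphi_k$ is admissible. Choose $\eta$ and $j_0$ as in Proposition~\ref{prop:scales}, with $\eta$ so small and $j_0$ so large that
\[
\varphi'(L)-\varphi(L)\ge4\eta L\qquad\text{for all }L>2^{j_0-1}.
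\]
Let $\nu$ and $\lambda$ be given by that proposition. By its part (2), for every $L$,
\[
\varphi'(\lambda(L))\ge\varphi'(L)-(L-\lambda(L))\ge\varphi(L).
\]
Let $q$ be given by Lemma~\ref{lem:recode}. By part (3), $\Dim(\Phi(X))\le1-\eta/2$ for all $X\in[q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from the initial condition, form a sequence of extensions in which Lemma~\ref{lem:lower} is applied for every $s$, Lemma~\ref{lem:dip} for every $\Phi$ and $N$, and Lemma~\ref{lem:pack} for every $\Phi$. By compactness some $X$ belongs to all the resulting classes.

For each rational $s<\gamma$ there is a $Z\equiv_T X$ with $\dim(Z)\ge s$. Every $Y\le_T X$ has $\dim(Y)\le\gamma$ and $\Dim(Y)<1$. In particular $D(X)=\gamma$.

Suppose that some $Y\le_T X$ had $\dim(Y)=\gamma$. Then $\dim(Y)/\Dim(Y)>\gamma$, so by Theorem~\ref{thm:bds} the sequence $Y$ would compute a sequence of Hausdorff dimension greater than $\gamma$. This contradicts $D(X)=\gamma$.
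\end{proof}

\section{Extraction from Regular Sequences}

This section proves Theorem~\ref{thm:regular}. In Section~\ref{sec:graphs} we construct graphs in which a step along an unpredictable edge adds complexity to the current vertex, until that vertex is nearly random. In Section~\ref{sec:walk} we read successive edges from $X$.

\subsection{The positive case: random graphs}\label{sec:graphs}

We view a function $\Gamma:\{0,1\}^m\times\{0,1\}^d\to\{0,1\}^m$ as a graph in which the edge $(z,b)$ leads from $z$ to $\Gamma(z,b)$. Let $e(S,U)$ be the number of edges from $S$ to $U$. The next lemma is a bipartite form of the random construction in \cite[Theorem 3.7]{BCH}.

\begin{lemma}\label{lem:graph}
For $1\le d\le m$ there is a function $\Gamma$ such that every vertex has at most $6m2^d$ incoming edges and, for all nonempty $S,U\subseteq\{0,1\}^m$,
\[
e(S,U)\le6\max\big\{m(|S|+|U|),\ 2^{d-m}|S||U|\big\}.
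\]
\end{lemma}

\begin{proof}
Choose the values of $\Gamma$ independently and uniformly. We use the Chernoff bound \cite[Theorem 4.4]{MU}: a sum of independent $\{0,1\}$-valued variables with mean $\mu$ is at least $R$ with probability at most $2^{-R}$, provided that $R\ge6\mu$.

The number of edges entering a vertex has mean $2^d$, so the first property fails with probability at most $2^m2^{-6m}$. The mean of $e(S,U)$ is $2^{d-m}|S||U|$. Summing over the sizes $s=|S|$ and $u=|U|$, the second property fails with probability at most $\sum_{s,u\ge1}2^{m(s+u)}2^{-6m(s+u)}$. These two bounds add up to less than $1$.
\end{proof}

Let $\Gamma_{m,d}$ be the first such function found by exhaustive search.

\begin{lemma}\label{lem:step}
There is a constant $c$ with the following property. Let $m\ge2$, let $z'=\Gamma_{m,d}(z,b)$, and let $u$ be any string. Put
\[
r=m-C(z\mid u),\qquad r'=m-C(z'\mid u),\qquad h=C(b\mid z,u).
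\]
Then:
\begin{enumerate}
\item[(1)] $r'\le r+d+c\log m$;
\item[(2)] if $h>c\log m$, then $r'\le\max\{r,d\}-h+c\log m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we can recover $z$ from $z'$ by specifying one of its incoming edges.

For (2), let $k=C(z\mid u)$ and $k'=C(z'\mid u)$. Let $S$ and $U$ be the sets of vertices whose complexity given $u$ is at most $k$ and at most $k'$, respectively. The edges from $S$ to $U$ include $(z,b)$, and they can be enumerated given $u,m,d,k,k'$. Fact~\ref{fact:C} and Lemma~\ref{lem:graph} give
\[
k+h\le C(z,b\mid u)+O(\log m)\le\max\{k,\ k',\ k+k'+d-m\}+O(\log m).
\]
If $h>c\log m$ and $c$ is large enough, the maximum cannot be $k$. Hence $k+h\le k'+\max\{0,k+d-m\}+O(\log m)$, which rearranges to (2).
\end{proof}

\subsection{A walk with shrinking steps}\label{sec:walk}

In a regular sequence, every block that is long relative to its position contains new information. We cannot tell how long is long enough, since the convergence of $C(X\uh n)/n$ need not be effective. We therefore use blocks of geometrically decreasing lengths, as in block-source extraction \cite{NZ}. The long blocks make the vertex nearly random, and the remaining blocks are too short to undo this. The reduction does not need to know where the change occurs.

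\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $\rho=2/(2+\alpha)$, so that $1/\rho=1+\alpha/2$ and $\sum_{t\ge1}\rho^t=2/\alpha$. For $n=2^j$ put
\[
m=\lfloor\alpha n/2\rfloor,\qquad d_t=\lfloor\rho^tm\rfloor\quad(t\ge1).
\]
Let $T=O(\log n)$ be the number of positive $d_t$. Since $\sum_td_t\le n$, we can read consecutive blocks $b_1,\dots,b_T$ of lengths $d_1,\dots,d_T$ from the bits of $X$ in positions $[n,2n)$. Define
\[
z_0=0^m,\qquad z_t=\Gamma_{m,d_t}(z_{t-1},b_t),\qquad y_j=z_T,
\]
and let $\Psi(X)=y_1y_2y_3\cdots$. The string $y_j$ has length $\lfloor\alpha2^{j-1}\rfloor$ and depends only on $X\uh2^{j+1}$. So $\Psi$ is a truth-table functional with linear use.

Suppose that $\delta=\dim(X)\ge\alpha$, and fix $\varepsilon>\Dim(X)-\dim(X)$. For large $n$ we have $|C(X\uh k)-\delta k|\le2\varepsilon n$ throughout $n\le k\le2n$. Put
\[
u=X\uh n,\qquad r_t=m-C(z_t\mid u),\qquad h_t=C(b_t\mid z_{t-1},u).
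\]
If $b_t$ starts at position $k$, then $z_{t-1}$ and $u$ can be computed from $X\uh k$, $n$ and $t$. So for large $n$,
\begin{equation}\label{eq:fresh}
h_t\ge C(X\uh(k+d_t))-C(X\uh k)-O(\log n)\ge\alpha\rho^tm-5\varepsilon n .
\end{equation}

Let $t^*$ be the largest $t\ge1$ with $\alpha\rho^tm\ge12\varepsilon n$, or $0$ if there is none. For large $n$ we have $t^*\le T$. We claim that
\[
r_t\le\rho^tm\qquad\text{for }0\le t\le t^*.
\]
This is clear for $t=0$. For $1\le t\le t^*$, inequality \eqref{eq:fresh} gives $h_t\ge(\alpha/2)\rho^tm+\varepsilon n$. So Lemma~\ref{lem:step}(2) applies, and by induction
\[
r_t\le\rho^{t-1}m-(\alpha/2)\rho^tm-\varepsilon n+c\log m\le\rho^tm .
\]

For the remaining steps we use Lemma~\ref{lem:step}(1). Since $\alpha\rho^{t^*+1}m<12\varepsilon n$, we obtain, for large $n$,
\[
r_T\le\sum_{t\ge t^*}\rho^tm+O(\log^2n)\le K_0\varepsilon n,
\]
where $K_0$ depends only on $\alpha$. In other words, $C(y_j\mid X\uh2^j)\ge|y_j|-K_0\varepsilon2^j$ for all large $j$.

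The string $y_1\cdots y_{j-1}$ is computable from $X\uh2^j$. Repeated use of Fact~\ref{fact:C}(3) therefore gives
\[
C(y_1\cdots y_j)\ge|y_1\cdots y_j|-2K_0\varepsilon2^j-O(j^2).
\]
Suppose that $\Psi(X)\uh L$ ends inside $y_j$. Appending the remaining bits of $y_j$ to a description of this prefix shows that
\[
C(\Psi(X)\uh L)\ge L-2K_0\varepsilon2^j-O(j^2).
\]
As $L\ge|y_{j-1}|\ge\alpha2^{j-2}-1$, we conclude that $\dim(\Psi(X))\ge1-8K_0\varepsilon/\alpha$. Letting $\varepsilon$ decrease to $\Dim(X)-\dim(X)$ proves the theorem with $K=8K_0/\alpha$.
\end{proof}

\section{Going beyond regular sequences}

For sequences that are not regular, Theorem~\ref{thm:regular} loses an amount linear in $\Dim(X)-\dim(X)$. No single truth-table functional achieves a loss of smaller order.

\begin{proposition}
Let $\Psi$ be a truth-table functional and let $\eta\le1/8$ be a power of $1/2$. There is an $X$ with $\dim(X)\ge1-4\eta$ and $\Dim(\Psi(X))\le1-\eta/2$.
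\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:scales} to $g_n(Z)=\Psi(Z)\uh n$. For rational $s<1-4\eta$, the strings of length $L$ and complexity at most $sL$ have total $\nu$-mass at most $2^{sL+1-(1-4\eta)L}$. By the Borel--Cantelli lemma, $\nu$-almost every $X$ has $\dim(X)\ge1-4\eta$. Take such an $X$ in $\supp(\nu)$.
\end{proof}

The $\varepsilon$ in Theorem~\ref{thm:bds} can be dropped when $\Dim(X)=1$, by taking $Y=X$, and when $X$ is regular, by Theorem~\ref{thm:regular}. We do not know whether it can always be dropped when $0<\dim(X)<\Dim(X)<1$. Theorem~\ref{thm:main} does not decide this, because the ratio $\dim(Y)/\Dim(Y)$ may stay below $\gamma$ throughout the degree constructed there.

\end{document}
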